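# A SHORT PROOF OF HOLOMORPHIC DOMINATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Patyi proved that a locally upper bounded function on a separable Banach space, or on a convex open subset of one, lies below the norm of a holomorphic function with values in a Banach space. We give a direct proof in which the coordinates of the dominating function are explicit finite products. It uses only the Hahn–Banach theorem, the Cauchy estimates, and one compactness argument. The same construction gives plurisubharmonic domination in every pseudoconvex open subset of every separable Banach space.

## 1. INTRODUCTION.

Let $M$ be a complex Banach manifold. In the terminology of Lempert [L], *holomorphic domination* is possible in $M$ if each locally upper bounded $u\colon M\to\mathbb R$ satisfies $u<\|h\|$ for some holomorphic map $h$ from $M$ to a Banach space. *Plurisubharmonic domination* asks only for a continuous plurisubharmonic $\psi$ with $u<\psi$. The following results are known.

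**Theorem 1.1.** *Let $\Omega$ be a pseudoconvex open subset of a separable Banach space $X$.*

(a) (Lempert, [L]) *If $X$ has an unconditional basis, then $\Omega$ admits holomorphic domination.*

(b) (Patyi, [Pt2]) *If $X$ has a Schauder basis, then $\Omega$ admits plurisubharmonic domination.*

(c) (Patyi, [Pt3]) *If $X$ has the bounded approximation property, then $\Omega$ admits holomorphic domination.*

We use none of these. Our purpose is to give an elementary proof of the main theorem of [Pt1], which assumes nothing about $X$ beyond separability.

**Theorem 1.2.** (Patyi, [Pt1, Theorem 1.3]) *Let $X$ be a separable complex Banach space, and let $\Omega$ be* (a) *all of $X$, or* (b) *any convex open subset of $X$. For every locally upper bounded $u\colon\Omega\to\mathbb R$ there are a Banach space $Z$ and a holomorphic $h\colon\Omega\to Z$ such that $u(x)<\|h(x)\|$ for all $x\in\Omega$.*

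This theorem, together with the sheaf theory of [LP], underlies the applications to cohomology and to the $\bar\partial$-equation in [Pt1]. As observed there, it also has the following consequence.

**Theorem 1.3.** (Patyi, [Pt1, Theorem 6.1(a)]) *Every separable closed complex Banach submanifold of a Banach space admits holomorphic domination.*

Our method also removes the basis from Theorem 1.1(b).

**Theorem 1.4.** *Every pseudoconvex open subset of a separable complex Banach space admits plurisubharmonic domination.*

In [Pt2, §1] it is noted that this would follow from an extension property of pseudoconvex sets, which is left unproved there. We do not need that property.

The proofs in [L], [Z], [Pt1], and [Pt2] share one scheme. A Schauder basis is used to exhaust the domain by ball bundles over finite dimensional sets. A separation lemma for these bundles allows one to patch together majorants given on balls. A function with no majorant then has none on a shrinking sequence of balls, contradicting its local boundedness. General separable spaces are reached by embedding them in $C[0,1]$.

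We need no basis, embedding, ball bundles, or patching, and we treat (a) and (b) together. For each $a\in\Omega$ we write down a scalar holomorphic function $f_a$ with $|f_a(a)|>u(a)$, and we check that the family $(f_a)$ is locally uniformly bounded. The function $f_a$ has one factor for each scale $2^{-k}$, up to $k\approx u(a)$, with multiplicity proportional to $2^{-k}$. Since these weights are summable, one sufficiently small factor makes the whole product small.

Several ingredients have precedents. Powers of linear forms are a classical tool in the study of bounding sets; see [D]. Maps into $\ell_\infty$ built from families of linear forms appear in [L] and [Pt1], and [Pt1, Proposition 5.5] uses supporting functionals to create poles at a convex boundary. Our functions $p_n$ are basis-free relatives of those that define the exhaustions in [L, §3], and Proposition 3.2 takes the place of Lempert's shrinking balls. The new step is the weighted product (4.1) and its estimate.

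## 2. BACKGROUND.

This section fixes notation and lists the standard facts that we use.

All Banach spaces are complex. We write $\mathcal O(\Omega)$ for the holomorphic functions $\Omega\to\mathbb C$, and $\ell_\infty(T)$ for the bounded complex functions on a set $T$ with the supremum norm. We use two forms of the Hahn–Banach theorem.

**(HB1)** If $q$ is a continuous seminorm on $X$ and $a\in X$, then some $\xi\in X^*$ satisfies $|\xi|\le q$ and $\xi(a)=q(a)$.

**(HB2)** If $\Omega\subset X$ is nonempty, convex and open, and $b\in X\setminus\Omega$, then there is a $\xi\in X^*$ of norm $1$ such that the hyperplane $b+\ker\xi$ does not meet $\Omega$.

**Proposition 2.1.** *Let $\Omega\subset X$ be open. If the functions $f_t\in\mathcal O(\Omega)$, $t\in T$, are locally uniformly bounded, then $h=(f_t)_{t\in T}\colon\Omega\to\ell_\infty(T)$ is holomorphic.*

*Proof.* Suppose that $|f_t|\le C$ for all $t$ on the ball of radius $r$ about $x$. The Cauchy estimates on complex lines through $x$ give $\|df_t(x)\|\le C/r$ and
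$$|f_t(x+y)-f_t(x)-df_t(x)y|\le 2C\|y\|^2/r^2\qquad\text{for }\|y\|\le r/2 .$$
These bounds do not depend on $t$, so $h$ is complex Fréchet differentiable at $x$. ∎

## 3. PREPARATION.

In this section we introduce a sequence of functions $p_n$ and prove two properties of it.

Let $X$ be separable, $\Omega\subset X$ nonempty and open, and $u\colon\Omega\to\mathbb R$ locally upper bounded. Choose finite dimensional subspaces $E_1\subset E_2\subset\cdots$ whose union is dense in $X$. Let $d(x)=\operatorname{dist}(x,X\setminus\Omega)$, with the convention that $1/d=0$ if $\Omega=X$. For $x\in\Omega$ and $n\ge1$ put
$$\varrho(x)=\max\Big\{1,\ \|x\|,\ \frac1{d(x)}\Big\},\qquad p_n(x)=\max\Big\{\operatorname{dist}(x,E_n),\ \frac{\varrho(x)}n\Big\}.$$
These functions are positive and continuous, and
$$\varrho=p_1\ge p_2\ge\cdots,\qquad p_n\to0\ \text{ pointwise on }\Omega. \tag{3.1}$$

**Proposition 3.1.** *If $\Omega$ is convex, $a\in\Omega$, and $0<c<p_n(a)$, then there is a $g\in\mathcal O(\Omega)$ with $|g|\le p_n$ on $\Omega$ and $|g(a)|>c$.*

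*Proof.* The function $p_n$ is the maximum of the constant $1/n$, the continuous seminorm $q_n(x)=\max\{\operatorname{dist}(x,E_n),\|x\|/n\}$, and $1/(nd)$. One of the three exceeds $c$ at $a$. In the first case take $g=1/n$. In the second, apply (HB1) to $q_n$.

In the third case choose $b\in X\setminus\Omega$ with $n\|a-b\|<1/c$, and take $\xi$ as in (HB2). For $x\in\Omega$ we have
$$d(x)\le\operatorname{dist}(x,b+\ker\xi)=|\xi(x-b)|\le\|x-b\|,$$
so $g(x)=1/(n\,\xi(x-b))$ has both properties. ∎

**Proposition 3.2.** *For any positive integers $\nu_1,\nu_2,\dots$ there is an integer $L\ge1$ with the following property: if $a\in\Omega$ and $u(a)>L$, then $p_{\nu_k}(a)>2^{-k}$ for some $k\le L$.*

*Proof.* Otherwise, for each $L\ge1$ there is an $a_L\in\Omega$ with $u(a_L)>L$ and $p_{\nu_k}(a_L)\le2^{-k}$ for all $k\le L$. Taking $k=1$ gives $\|a_L\|\le\nu_1$ and $d(a_L)\ge1/\nu_1$. For each $k$, all but finitely many $a_L$ lie within $2^{-k}$ of a bounded subset of the finite dimensional space $E_{\nu_k}$. Hence the sequence $(a_L)$ is totally bounded, and a subsequence converges in $X$. The limit lies in $\Omega$ because $d(a_L)\ge1/\nu_1$. But $u$ is not bounded above near this limit, a contradiction. ∎

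## 4. DOMINATION ON A CONVEX OPEN SET.

In this section we prove Theorem 1.2, keeping the notation of §3. The main estimate does not require $\Omega$ to be convex.

For $a\in\Omega$, let $m(a)$ be the least positive integer with $m(a)\ge u(a)$. For $k\ge1$, let $n(a,k)$ be the largest $n$ with $p_n(a)>2^{-k}$. It exists by (3.1), since $p_1\ge1$. Define a function on $\Omega$ by
$$w_a=\Big(8\prod_{k=1}^{m}p_{n(a,k)}^{\,2^{-k}}\Big)^{2^m}=8^{2^m}\prod_{k=1}^{m}p_{n(a,k)}^{\,2^{m-k}},\qquad\text{where } m=m(a). \tag{4.1}$$

**Proposition 4.1.** *For each $x_0\in\Omega$ there are an open neighborhood $U$ of $x_0$ and an integer $L\ge1$ such that on $U$*

(i) *$w_a\le(8\varrho)^{2^L}$ whenever $m(a)\le L$, and*

(ii) *$w_a\le1$ whenever $m(a)>L$.*

*In particular, the family $(w_a)_{a\in\Omega}$ is locally uniformly bounded.*

*Proof.* By (3.1), for each $k\ge1$ we can choose $\nu_k$ so large that $x_0$ belongs to the open set
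$$U_k=\{x\in\Omega:\ 8\varrho(x)\,p_{\nu_k}(x)^{2^{-k}}<1\}.$$
Take $L$ from Proposition 3.2 and put $U=U_1\cap\dots\cap U_L$.

We have $p_n\le\varrho$, $\varrho\ge1$, and $\sum_{k\ge1}2^{-k}=1$. So the product of the factors $p_{n(a,k)}^{2^{-k}}$ over any finite set of indices $k$ is at most $\varrho$. This gives (i).

If $m=m(a)>L$, then $u(a)>L$, so $p_{\nu_k}(a)>2^{-k}$ for some $k\le L<m$. For this $k$ we have $n(a,k)\ge\nu_k$, and hence $p_{n(a,k)}\le p_{\nu_k}$. Bounding the product of the other factors by $\varrho$, we obtain
$$w_a\le\big(8\varrho\,p_{\nu_k}^{\,2^{-k}}\big)^{2^m}<1\qquad\text{on } U_k\supset U .$$
This is (ii). ∎

*Proof of Theorem 1.2.* We may assume that the convex open set $\Omega$, possibly all of $X$, is nonempty. For $a\in\Omega$ and $k\ge1$, Proposition 3.1 gives $g_{a,k}\in\mathcal O(\Omega)$ with
$$|g_{a,k}|\le p_{n(a,k)}\ \text{ on }\Omega,\qquad |g_{a,k}(a)|>2^{-k}.$$
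Put
$$f_a=8^{2^m}\prod_{k=1}^{m}g_{a,k}^{\,2^{m-k}},\qquad\text{where } m=m(a).$$
The exponents are positive integers, so $f_a\in\mathcal O(\Omega)$. Since $|f_a|\le w_a$, Propositions 4.1 and 2.1 show that
$$h=(f_a)_{a\in\Omega}\colon\Omega\to\ell_\infty(\Omega)$$
is well defined and holomorphic. Finally, $\sum_{k\ge1}k2^{-k}=2$, so for every $a\in\Omega$, with $m=m(a)$,
$$\|h(a)\|\ge|f_a(a)|>\Big(8\prod_{k=1}^m2^{-k2^{-k}}\Big)^{2^m}>2^{2^m}>m\ge u(a). \tag{4.2}$$
This proves both (a) and (b). ∎

## 5. THE PROOFS OF THEOREMS 1.3 AND 1.4.

In this section we deduce the two remaining theorems. The first follows by the restriction argument of [Pt1], and the second from Proposition 4.1.

*Proof of Theorem 1.3.* Let $M$ be the submanifold. Its closed linear span $X$ is separable, and $M$ is closed in $X$. So a locally upper bounded function on $M$ remains locally upper bounded when extended by $0$ to $X$. Dominate this extension by Theorem 1.2(a), and restrict the resulting holomorphic map to $M$. ∎

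*Proof of Theorem 1.4.* Let $\Omega$ be nonempty and pseudoconvex. This means that $\Omega=X$ or $-\log d$ is plurisubharmonic on $\Omega$; see [M, §37] for the equivalent definitions. Let $u\colon\Omega\to\mathbb R$ be locally upper bounded, and keep the notation of §§3–4. Note that a finite-valued continuous supremum of plurisubharmonic functions is plurisubharmonic, since it inherits the sub-mean value inequality.

By this remark and (HB1), $\log\max\{1/n,q_n\}$ is plurisubharmonic, where $q_n$ is the seminorm in the proof of Proposition 3.1. Hence so is $\log p_n=\log\max\{1/n,q_n,1/(nd)\}$. By (4.1), each $\log w_a$ is plurisubharmonic, and therefore so is each $w_a$. Put
$$\psi=\sup_{a\in\Omega}w_a .$$
This is finite by Proposition 4.1. Since $p_{n(a,k)}(a)>2^{-k}$, the computation in (4.2) gives
$$\psi(a)\ge w_a(a)>m(a)\ge\max\{1,u(a)\}.$$
It remains to show that $\psi$ is continuous.

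Given $x_0\in\Omega$, take $U$ and $L$ as in Proposition 4.1, and shrink $U$ so that $\varrho$ is bounded and Lipschitz on it. Then all the $p_n$ have a common bound and a common Lipschitz constant on $U$. Since $\psi>1$, Proposition 4.1(ii) shows that
$$\psi=\sup\{w_a: m(a)\le L\}\qquad\text{on }U.$$
Each $w_a$ in this supremum is a product of a constant at most $8^{2^L}$ and fewer than $2^L$ of the functions $p_n$, counted with multiplicity. These $w_a$ therefore have a common Lipschitz constant on $U$, so $\psi$ is Lipschitz on $U$. Thus $\psi$ is continuous and plurisubharmonic, and $u<\psi$. ∎
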